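\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Correlation Corrections to Pairing in Two Dimensions
Beyond All Orders of Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the leading nonperturbative correlation corrections to the
gap $\Delta$ and to the critical temperature $T_c$ of a two-dimensional
Fermi gas with weak contact attraction. The gap is enhanced by the factor
$1+2.8\,\Delta/E_F$, while $T_c$ is reduced. The BCS relation is replaced by
$\Delta/T_c=1.764\,[1+(2T_c/E_F)\ln(CE_F/T_c)]$, with a universal
constant $C\approx10$. The same diagrams give a factorially growing
contribution to the perturbation series, which we find in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Kuchiev and Sushkov \cite{KS} calculated the second order correlation
corrections to the pairing of two-dimensional fermions with contact
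attraction. For weak coupling they found that the gap and the critical
temperature are both strongly reduced, and by the same factor, so that
$\Delta/T_c$ keeps its BCS value. The exact limit of this factor is now
known to be $1/e$ \cite{Petrov,BBFM}. It is the two-dimensional form of the
Gorkov--Melik-Barkhudarov correction \cite{GMB}. Higher orders add a series
in powers of $1/L$, where $L\approx\ln(E_F/\Delta)$. This series is again
common to $\Delta$ and $T_c$. To find how correlations change the ratio one
has to go beyond all its orders, to the terms of relative size
$\Delta/E_F\sim e^{-L}$. These terms are calculated here.

For the three-dimensional gas a term linear in the gap was recently found by
Beane, Farrell, and Shotwell \cite{BFS}, who left the two-dimensional case
open. Their term contains the square of the coupling constant. We find
that in two dimensions there is no such small factor, and an infinite chain
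of diagrams has to be summed. The chain describes Gaussian
fluctuations of the order parameter. Kos, Millis, and Larkin \cite{Kos}
showed that the Gaussian correction to the gap equation is dominated by high
energies. That part belongs to the series in $1/L$. We need the low
energy remainder, together with the shift of the quasiparticle pole.

The transition in two dimensions is of the Berezinskii--Kosterlitz--Thouless
type, and $T_c$ below is the temperature of this transition. An estimate with
the mean field stiffness gives $\delta T_c/T_c=-4T_c/E_F$
\cite{Miyake,Petrov}. The Ginzburg--Landau theory of fluctuations gives
$-(2T_c/E_F)\ln(E_F/T_c)$ with logarithmic accuracy \cite{LV}. We find the
constant under this logarithm by matching the microscopic theory to the
known critical point of the classical $|\psi|^4$ model \cite{PRS}.

To our knowledge neither the linear term in the gap nor this constant has
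been calculated before. The results are Eqs.~(\ref{resD})--(\ref{ratio}).
They are asymptotic for $\Delta\ll E_F$ and do not cover the region
$\Delta\sim E_F$. The diagrams are selected by the usual power counting of
Fermi liquid theory, with no claim of mathematical rigour.

\section{Mean Field Approximation and Pair Propagators}

We set $\hbar=k_B=1$. The Hamiltonian is
\begin{equation}
H=\int d^2r\Bigl[\sum_\sigma\frac{\nabla\psi^\dagger_\sigma\nabla\psi_\sigma}{2m}
-g\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\Bigr].
\end{equation}
The ultraviolet cutoff is removed at fixed two-body binding energy $E_b$, and
the density is fixed. The only parameter is then $L=\frac12\ln(2E_F/E_b)$,
which we take to be large. The mean field gap is $2E_Fe^{-L}$
\cite{Miyake,Ran}. Perturbation theory replaces it by
\begin{equation}
\label{series}
\Delta_*=\frac{2E_F}{e}\exp\Bigl(-L+\sum_{n\ge1}\frac{c_n}{L^n}\Bigr),
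\qquad T_*=\frac{e^\gamma}{\pi}\Delta_* ,
\end{equation}
where $\gamma$ is the Euler constant. The meaning of the sum will be fixed in
Sec.~\ref{sec:gap}. The values of $c_n$ are not needed.

Let $\nu=m/2\pi$ be the density of states. For a small momentum ${\bf q}$ we
write $Q=v_Fq$. Since $\nu v_F^2=E_F/\pi$,
\begin{equation}
\label{measure}
\frac1\nu\int\frac{d^2q}{(2\pi)^2}=\frac1{2E_F}\int Q\,dQ .
\end{equation}
Decouple the interaction by a pair field $\Delta+\sigma_++i\sigma_-$. The
quadratic action of the amplitude and phase fluctuations is
$\nu(M_+|\sigma_+|^2+M_-|\sigma_-|^2)$, so their propagators are
$D_\pm=1/(2\nu M_\pm)$. Integration of the fermion loop over the kinetic
energy $\eta$ and over the angle gives the standard expression
\begin{equation}
\label{M}
M_\pm(\Omega,Q)=\frac1{g\nu}-\pi T\sum_\omega
\Bigl(1+\frac{\omega\omega'\mp\Delta^2}{WW'}\Bigr)
\frac1{\sqrt{(W+W')^2+Q^2}} .
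\end{equation}
Here $\omega$ and $\omega'=\omega+\Omega$ are fermionic Matsubara
frequencies, $W=\sqrt{\omega^2+\Delta^2}$, and
$W'=\sqrt{\omega'^2+\Delta^2}$. The fluctuations add the sum of ring diagrams
\begin{equation}
\label{ring}
\frac T2\sum_\Omega\int\frac{d^2q}{(2\pi)^2}\ln(M_+M_-)
\end{equation}
to the thermodynamic potential per unit area.

At $T=0$ the loop is invariant under rotations of the $(\omega,\eta)$ plane.
Before the angular average $\langle\dots\rangle$ it therefore depends only on
$z^2=\Omega^2+Q^2\cos^2\theta$, and it can be calculated at $Q=0$. This gives
\begin{gather}
\label{M0}
M_-=\ln\frac{\Delta}{\Delta_0}+\langle z^2f\rangle,\qquad
M_+=M_-+4\Delta^2\langle f\rangle,\\
f=\int_0^\infty\frac{d\varphi}{z^2+4\Delta^2\cosh^2\varphi}
=\frac{{\rm arsinh}(z/2\Delta)}{z\sqrt{z^2+4\Delta^2}},\nonumber
\end{gather}
where $\Delta_0$ solves the gap equation without fluctuations.

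\section{Selection of the Diagrams}
\label{sec:sel}

As in Ref.~\cite{BFS}, we call a fermion line soft if its energy is of the
order of $\Delta$, and hard if it is much larger. Hard lines can be expanded
in $\Delta^2$ and $T^2$. Keeping the leading term, one obtains the BCS
equations with a renormalized residue, mass and Cooper vertex
\cite{GMB,Shankar,SR}. These quantities are the same at $T=0$ and at $T_c$,
which gives Eq.~(\ref{series}). Corrections to the linearized spectrum and to
the vertex which are odd in $\eta$ and $\omega$ cancel between particles and
holes in first order. The pairing changes the chemical potential only by
$\sim\Delta^2/E_F$. Therefore a term of relative order $\Delta/E_F$ can come
only from the scattering of soft fermions by each other.

For a collision ${\bf k}_1,{\bf k}_2\to{\bf k}_3,{\bf k}_4$ put
${\bf P}={\bf k}_1+{\bf k}_2$, ${\bf p}={\bf k}_1-{\bf k}_3$, and
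${\bf p}'={\bf k}_1-{\bf k}_4$. If all four lines are soft, then
$P^2+p^2+p'^2\approx4k_F^2$, and the three mutual scalar products are
$O(m\Delta)$. In a plane this is possible only if
\begin{equation}
\label{kin}
Ppp'\lesssim k_Fm\Delta .
\end{equation}
Thus one of the three channels carries a small momentum. By
Eq.~(\ref{measure}), each independent integration over a momentum
$\sim\Delta/v_F$ costs a factor $\Delta/E_F$. An additional fermion loop with
the same small momentum costs nothing \cite{Shankar}. The first order in
$\Delta/E_F$ is therefore given by a single ring, in the Cooper channel or in
a particle-hole channel.

The dimensionless $s$-wave Cooper amplitude is $1/M_\pm$. It is of order
unity at $Q\sim\Delta$, and it equals $1/\ell$ at $Q\gg\Delta$, where
\begin{equation}
\ell=\ln(Q/2\Delta).
\end{equation}
All other amplitudes, namely the Landau parameters and the higher Cooper
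harmonics, are at most of order $1/L$.

This smallness might be compensated by a logarithm. A logarithm arises in
backscattering, where two channels carry small momenta \cite{CM}. It is
accumulated along the boundary $Pp\sim m\Delta$ of the region (\ref{kin}),
with the measure $d\ell$, $1\lesssim\ell\lesssim L$. It requires at least two
vertices, because the first order diagram does not depend on the transferred
momentum. There are two cases.

If both vertices scatter pairs with the same momentum $P$, the integral is
$\int d\ell/\ell^2$. This contribution is contained in (\ref{ring}). It
converges, and extending it to infinity makes an error $O(1/L)$.

If the pair momenta at the two vertices are different, as in the crossed
diagram, they are two of the quantities $P,p,p'$. One of them exceeds
$\sqrt{m\Delta}$, so the corresponding vertex is less than about $2/L$.
The integral is then at most of order
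$L^{-1}\int d\ell/\ell\sim L^{-1}\ln L$.

We conclude that the ring (\ref{ring}) and the corresponding self-energy give
the coefficient of $\Delta/E_F$ with an error $O(L^{-1}\ln L)$. In the case of
$T_c$ this coefficient contains $\ln(E_F/T_c)\sim L$, so the factor in front
of the logarithm is needed more accurately. That factor is fixed by the
Ginzburg--Landau coefficients, which feel the Fermi liquid interaction only
through the effective mass \cite{SR}. Since $m^*/m=1+O(L^{-2})$ \cite{ERZ},
the error estimate is unchanged.

Choose a scale $\Delta\ll\Lambda\ll E_F$. From now on $g$ is the renormalized
coupling which includes all hard contributions except those of the ring at
$Q<\Lambda$. It defines $\Delta_0$ and $T_0=e^\gamma\Delta_0/\pi$. Inside the
corrections we may put $T=e^\gamma\Delta/\pi$, and we use the variable
\begin{equation}
x=\frac{Q}{2\pi T}=\frac{Q}{2e^\gamma\Delta} .
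\end{equation}
In the zero temperature formulas $T$ is only a notation for
$e^\gamma\Delta/\pi$.

\section{Correction to the Gap at Zero Temperature}
\label{sec:gap}

By the gap we mean the minimal energy of a fermionic quasiparticle. It is
changed by the shift of the average pair field and by the self-energy.

The derivative of the mean field potential with respect to $\Delta^2$ is
$\nu\ln(\Delta/\Delta_0)$. Adding the derivative of (\ref{ring}), we find the
first shift
\begin{equation}
\label{tad}
\frac{\delta_1\Delta}{\Delta}=-\frac1{2E_F}\int\frac{d\Omega}{2\pi}
\int Q\,dQ\sum_\pm\frac1{2M_\pm}\frac{\partial M_\pm}{\partial\Delta^2}.
\end{equation}
From (\ref{M0}) we have
$\partial M_+/\partial\Delta^2=2\langle f\rangle$ and
$\partial M_-/\partial\Delta^2=2\langle(1-z^2f)/(z^2+4\Delta^2)\rangle$.
After differentiation the term $\ln(\Delta/\Delta_0)$ in $M_\pm$ is set to zero.

The Nambu Green function is
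$G=-(i\omega+\eta\tau_3+\Delta\tau_1)/(\omega^2+\eta^2+\Delta^2)$, and the
self-energy is
$\Sigma=\int(D_+\tau_1G\tau_1+D_-\tau_2G\tau_2)$.
To first order the minimum of the spectrum can be evaluated at $\eta=0$. There
$\Sigma=\Sigma_0+\Sigma_1\tau_1$, and the pole moves by $\Sigma_0+\Sigma_1$
taken at $i\omega=\Delta$. No singularity crosses the $\Omega$ contour during
the continuation to this point. The denominator of the internal Green
function becomes $z^2-2i\Delta\Omega$, and so
\begin{equation}
\label{pole}
\delta_2\Delta=-\int\frac{d\Omega\,d^2q}{(2\pi)^3}\,
\frac{(2\Delta+i\Omega)D_++i\Omega D_-}{z^2-2i\Delta\Omega}.
\end{equation}
The imaginary part of the integrand is odd in $\Omega$. The sum of
(\ref{tad}) and (\ref{pole}) is
\begin{equation}
\label{Y0}
\ln\frac{\Delta}{\Delta_0}=-\frac{T}{E_F}\int\frac{dx}{x}Y_0,\qquad
Y_0=\frac{Q^2}{2\pi T}\int_0^\infty d\Omega
\Bigl(\frac{N_+}{M_+}+\frac{N_-}{M_-}\Bigr),
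\end{equation}
where
\begin{equation}
\label{N}
N_+=\Bigl\langle f+\frac{z^2-\Omega^2}{z^4+4\Delta^2\Omega^2}\Bigr\rangle,
\qquad
N_-=\Bigl\langle\frac{1-z^2f}{z^2+4\Delta^2}
-\frac{\Omega^2}{z^4+4\Delta^2\Omega^2}\Bigr\rangle .
\end{equation}
At $Q=0$ one has $N_\pm/M_\pm=\pm1/(\Omega^2+4\Delta^2)$, and the two modes
cancel. At small $x$ the function $Y_0$ is $O(x^2)$.

Now we separate the hard part of $Y_0$. Let $Q\gg\Delta$, and split the
frequency integral at $X$, where $\Delta\ll X\ll Q$. For $\Omega>X$ the
logarithms in $N_\pm$ cancel in the sum, as noticed in Ref.~\cite{Kos}, and
$N_++N_-\to2\langle(z^2-\Omega^2)/z^4\rangle$. Using
\begin{equation}
\label{av}
\Bigl\langle\frac1{a^2+Q^2\cos^2\theta}\Bigr\rangle=\frac1{a\sqrt{a^2+Q^2}}
\end{equation}
and putting $\Omega=Q\sinh t$, we get
\begin{equation}
\label{hard}
N_++N_-\to\frac{Q^2}{\Omega(\Omega^2+Q^2)^{3/2}},\qquad
M_\pm\to\Bigl\langle\ln\frac z\Delta\Bigr\rangle=\ell+t .
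\end{equation}

For $\Omega<X$ the angular average reduces to $(\pi Q)^{-1}\int dy$, with
$y=Q\cos\theta$. Set $\Delta=1$, $\rho=\sqrt{\Omega^2+4}$, $k=\Omega/\rho$, and
$w=\sqrt{(1-k)/8k}$. Then $N_\pm\approx n_\pm/Q$ and
$M_\pm\approx\ell+m_\pm/Q$, with
\begin{equation}
\label{soft}
n_+=\frac{\rm K}\rho+w,\quad n_-=\frac{{\rm E}-{\rm K}}\rho-kw,\quad
m_+=\rho{\rm E},\quad m_-=\rho{\rm E}-\frac{4{\rm K}}\rho .
\end{equation}
Here ${\rm K}$ and ${\rm E}$ are the complete elliptic integrals of modulus
$k$. The next terms of $N_\pm$ are $\mp Q^{-2}$. They come from the
logarithmic tail of $f$ and cancel in the sum. Since
${\rm E}/\rho=d(k{\rm K})/d\Omega$ and $\int_0^\infty(1-k)w\,d\Omega=1$, we have
\begin{equation}
\label{match0}
Q\int_0^Xd\Omega\,(N_++N_-)=\ln\frac{2eX}{\Delta}.
\end{equation}

We combine this with (\ref{hard}), using
$\int_\epsilon^\infty dt/(\sinh t\cosh^2t)=\ln(2/\epsilon)-1$ for small
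$\epsilon$. The scale $X$ drops out, and the hard part of $Y_0$ is
\begin{equation}
\label{U}
U=x\Bigl[1+\frac{3\ln2}{\ell}+\int_0^\infty\frac{dt}{\sinh t\cosh^2t}
\Bigl(\frac1{\ell+t}-\frac1\ell\Bigr)\Bigr].
\end{equation}
The first correction to $U$ comes from the terms $m_\pm/Q$ in the
denominators:
\begin{equation}
\label{tail0}
Y_0-U\approx-\frac{\tau}{\ell^2},\qquad
\tau=\frac1{2e^\gamma}\int_0^\infty d\Omega\,(n_+m_++n_-m_--1)\approx5.96 .
\end{equation}
The unity is subtracted because it is already contained in $U$. Further
corrections decrease as $1/x$, up to logarithms.

The integral of $U$ over $Q<\Lambda$ completes the hard contribution. We
therefore define
\begin{equation}
\label{star}
\ln\Delta_*=\ln\Delta_0-\frac T{E_F}\,{\rm P}\!\!\int_{Q<\Lambda}\frac{dx}{x}U .
\end{equation}
Here ${\rm P}$ is the principal value at the Cooper poles $\ell=0$ and
$\ell+t=0$. This prescription fixes the meaning of the sum in (\ref{series}).
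By (\ref{tail0}) the remaining integral converges, and we obtain
\begin{equation}
\label{I0}
\ln\frac{\Delta}{\Delta_*}=-\frac T{E_F}I_0,\qquad
I_0={\rm P}\!\!\int_0^\infty\frac{dx}x\,(Y_0-U).
\end{equation}

\section{The Critical Temperature}

Near $T_c$ the static fluctuations with very small $x$ cannot be treated
perturbatively. We keep those with $x<x_1$ as a classical field, choosing
$T/E_F\ll x_1^2\ll1$, and integrate out all the others. By (\ref{ring}) the
coefficient of $\Delta^2$ in the potential becomes $\nu\alpha$, where
\begin{equation}
\label{alpha}
\alpha=\ln\frac T{T_0}+\frac T{2E_F}\sum_\Omega\int Q\,dQ\,\frac BA .
\end{equation}
Here $A=M_\pm$ and $B=\frac12\partial(M_++M_-)/\partial\Delta^2$ are taken at
$\Delta=0$, $T=T_0$. Differentiation of (\ref{M}) gives
\begin{equation}
B=\pi T\sum_\omega\Bigl[\frac{{\rm sgn}(\omega\omega')}{2R}
\Bigl(\frac1{\omega^2}+\frac1{\omega'^2}\Bigr)
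+\theta(\omega\omega')\frac{(\omega+\omega')^2}{\omega\omega'R^3}\Bigr],
\end{equation}
with $R^2=(|\omega|+|\omega'|)^2+Q^2$.

Put $\Omega=2\pi Tn$ with $n\ge0$, $\beta_n=(2\pi T)^2B$, and
$r_s=\sqrt{s^2+x^2}$. The terms with $\omega\omega'>0$ are labelled by
$s=|\omega+\omega'|/2\pi T=n+1,n+3,\dots$. The terms with $\omega\omega'<0$ all
have $R=2\pi Tr_n$. They can be brought under the same sum by the identity
$\sum_{j=0}^{n-1}(j+\frac12)^{-2}=\sum_s16ns/(s^2-n^2)^2$. As a result
\begin{align}
A_n&=\sum_s\Bigl(\frac2{s-n}-\frac2{r_s}\Bigr),\nonumber\\
\label{beta}
\beta_n&=\sum_s\Bigl[\frac{8s\,(s/r_s-n/r_n)}{(s^2-n^2)^2}
-\frac{4x^2}{(s^2-n^2)r_s^3}\Bigr]
=-4\sum_s\frac{\partial}{\partial s}\,\frac{x^2}{r_sr_n(sr_n+nr_s)} .
\end{align}
Equation (\ref{alpha}) takes the form
\begin{equation}
\label{YT}
\alpha=\ln\frac T{T_0}+\frac T{E_F}\int_{x_1}\frac{dx}xY_T,\qquad
Y_T=\frac{x^2}2\sum_{n=-\infty}^\infty\frac{\beta_{|n|}}{A_{|n|}} .
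\end{equation}
At small $x$ we have $A_0=7\zeta(3)x^2/8$ and $\beta_0=7\zeta(3)$, so that
$Y_T\to4$. The terms with $n\ne0$ are $O(x^4)$, and the cutoff $x_1$ does not
affect them.

Consider now $x\gg1$. For $n\gg1$ the sums over $s$ become integrals and give
$\beta_n=x^2/(nr_n^3)$, $A_n=\ln[e^\gamma(n+r_n)]$. These expressions coincide
with (\ref{hard}). For $n\ll x$ one finds
$\beta_n=\psi'(n+\frac12)/x+O(x^{-3})$ and $A_n\approx\ell+n/x$, where $\psi'$
is the trigamma function. With $N=X/2\pi T\gg1$,
\begin{equation}
\label{matchT}
\frac12\sum_{|n|\le N}\psi'(|n|+\tfrac12)
=\sum_{j\ge0}\frac{\min(j,N)+\frac12}{(j+\frac12)^2}
\approx\ln(4e^{\gamma+1}N)=\ln\frac{2eX}\Delta .
\end{equation}
This is the same as (\ref{match0}), including the constant. Hence $Y_T$ has
the same hard part $U$ as $Y_0$. The agreement is required by
Sec.~\ref{sec:sel}, and it checks both calculations. It would fail if the pole
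shift (\ref{pole}) were omitted. The analogue of (\ref{tail0}) is
\begin{equation}
\label{tailT}
Y_T-U\approx-\frac1{2\ell^2}\sum_{n=-\infty}^\infty
\bigl[|n|\psi'(|n|+\tfrac12)-1\bigr]=\frac{\pi^2}{16\,\ell^2},
\end{equation}
where we used $\sum_{n=1}^Nn\psi'(n+\frac12)=N+\frac12-\frac{\pi^2}{16}+o(1)$.

The remaining classical field $\Psi$ has the energy density
\begin{equation}
\label{GL}
\frac{|\nabla\Psi|^2}{2m_B}+\nu\alpha|\Psi|^2+\frac u2|\Psi|^4,
\qquad u=\frac{7\zeta(3)\nu}{8\pi^2T^2},\qquad m_Bu=\frac2{v_F^2}.
\end{equation}
Its kinetic energy is cut off at $\epsilon_1=7\zeta(3)\nu x_1^2/8$. The terms
omitted in this reduction are of relative order $x_1^2$ and $T/(E_Fx_1^2)$,
up to logarithms.

Prokof'ev, Ruebenacker, and Svistunov \cite{PRS} found that a weakly
interacting two-dimensional Bose gas, with mass $m_B$ and interaction
$u|\Psi|^4/2$, becomes superfluid at the chemical potential
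\begin{equation}
\label{PRS}
\mu_c=\frac{m_BuT}\pi\ln\frac{\xi_\mu}{m_Bu},\qquad\xi_\mu=13.2\pm0.4 .
\end{equation}
As they explain, different ultraviolet regularizations differ only by the
Hartree term. The Bose modes with energy above $\epsilon_1$ contribute
$(m_BuT/\pi)\ln(T/\epsilon_1)$ to it. Subtracting this from (\ref{PRS}), we
find the critical point of (\ref{GL}):
\begin{equation}
-\alpha_c=\frac{m_BuT}{\pi\nu}\ln\frac{\xi_\mu\epsilon_1}{m_BuT}
=\frac{2T}{E_F}\ln\frac{C_0x_1^2E_F}{T},\qquad
C_0=\frac{7\zeta(3)\xi_\mu}{16\pi}\approx2.21 .
\end{equation}
We equate $\alpha_c$ to (\ref{YT}), and use (\ref{star}) and
$\int_{x_1}^\infty4\,dx/[x(1+x^2)]\approx-4\ln x_1$. The cutoff $x_1$ cancels,
and
\begin{equation}
\label{IT}
\ln\frac{T_c}{T_*}=-\frac T{E_F}\Bigl(2\ln\frac{C_0E_F}T+I_T\Bigr),\qquad
I_T={\rm P}\!\!\int_0^\infty\frac{dx}x\Bigl(Y_T-U-\frac4{1+x^2}\Bigr).
\end{equation}

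\section{Ratio of the Gap to the Critical Temperature}

In the difference of (\ref{I0}) and (\ref{IT}) the function $U$ cancels, and
so does the principal value prescription:
\begin{gather}
\label{I}
\ln\frac{e^\gamma\Delta}{\pi T_c}=\frac{2T}{E_F}\ln\frac{CE_F}{T},\qquad
C=C_0e^{I/2},\\
I=I_T-I_0=\int_0^\infty\frac{dx}x\Bigl(Y_T-Y_0-\frac4{1+x^2}\Bigr).\nonumber
\end{gather}
The integrand is smooth and contains no parameters.

The trapezoidal rule in logarithmic variables converges exponentially for
such integrals, and we have evaluated them by hand. The values of $Y_T$ in
Table~\ref{tab} follow from (\ref{beta}). For $Y_0$ we used (\ref{av}) and the
step $\ln3$ in $\varphi$ and in $\ln\Omega$, together with expansions at small
and large arguments. As an example take $Q=8$, $\Delta=1$. At
$\Omega=\frac19,\frac13,1,3,9$ the quantity $\Omega\sum_\pm N_\pm/M_\pm$ equals
$0.0172$, $0.0338$, $0.0587$, $0.0554$, $0.0150$. The other nodes add $0.0201$,
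and $Y_0=3.95$. As a check, direct summation at $Q=16\Delta$ gives
$Y_T-U=0.141$, while (\ref{tailT}) gives $0.143$.

The last column of the table adds up to $2.03$. The nodes below the table add
$-0.01$. For the nodes above it the asymptotic form $(\tau+\pi^2/16)/\ell^2$
gives $2.48$, and the power correction, extrapolated from the last three rows,
gives $-0.09$. Multiplying by the step $\ln2$ we obtain $I\approx3.05$. We
estimate the error of the quadrature as $0.05$.

To find $I_T$ we split the integral at $Q=16\Delta$. With
$\lambda=\Lambda/2\Delta$, Eq.~(\ref{U}) gives
\begin{equation}
{\rm P}\!\!\int_{Q<\Lambda}\frac{dx}xU=e^{-\gamma}\Bigl[\lambda
+3\ln2\;{\rm li}\,\lambda+\int_0^\infty dt\,
\frac{e^{-t}\,{\rm li}(\lambda e^t)-{\rm li}\,\lambda}{\sinh t\cosh^2t}\Bigr],
\end{equation}
where ${\rm li}$ is the logarithmic integral. At $\lambda=8$ this equals
$9.91$. The integral of $Y_T-4/(1+x^2)$ over the same range is $7.90$, and the
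range $Q>16\Delta$ adds $0.20$. Thus $I_T\approx-1.81$ and $I_0\approx-4.86$.

The final results are
\begin{align}
\label{resD}
\Delta&=\Delta_*\Bigl(1+a\frac{\Delta_*}{E_F}\Bigr),
&a&=-\frac{e^\gamma}\pi I_0\approx2.8,\\
\label{resT}
T_c&=T_*\Bigl(1-\frac{2T_*}{E_F}\ln\frac{C_TE_F}{T_*}\Bigr),
&C_T&=C_0e^{I_T/2}\approx0.9,\\
\label{ratio}
\frac\Delta{T_c}&=\frac\pi{e^\gamma}
\Bigl(1+\frac{2T_c}{E_F}\ln\frac{CE_F}{T_c}\Bigr),
&C&=10.2\pm0.4 .
\end{align}
The error in $C$ combines those of $\xi_\mu$ and of the quadrature. The
neglected diagrams change $a$, $\ln C_T$ and $\ln C$ by $O(L^{-1}\ln L)$.

For illustration take $T_c/E_F=0.01$. Equation (\ref{ratio}) raises the ratio
by 14\%. The estimate from the mean field stiffness gives 4\%, and the leading
logarithm alone gives 9\%. The constants approach their limits slowly. In this
example the part of $I$ coming from $Q>2E_F$, which is of the order of the
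neglected terms, accounts for about 2 of the 14 percentage points.

\section{High Orders of Perturbation Theory}

Mari\~no and Reis \cite{MR} argued that the Cooper pole makes the perturbation
series for the energy diverge, with an ambiguity proportional to $\Delta^2$.
Equation (\ref{U}) allows us to calculate the corresponding effect for the
series (\ref{series}).

Write $\ell=L-\ln(Q_0/Q)+O(1/L)$, where $Q_0=4E_F/e$, and expand the integrand
of (\ref{star}) in $1/L$. The coefficient of $L^{-n}$ in $1/(\ell+t)$ is
$[\ln(Q_0/Q)-t]^{n-1}$. For large $n$ its integral over $Q$ is dominated by
$Q\sim E_Fe^{-n}\ll E_F$, where (\ref{U}) applies, and it equals
$Q_0e^{-t}(n-1)!$. The integral over $t$ is elementary:
\begin{equation}
\int_0^\infty\frac{(e^{-t}-1)\,dt}{\sinh t\cosh^2t}
=\int_1^\infty\frac{dy}{y^2(y+1)}-1=-\ln2 .
\end{equation}
Therefore pairs with small momentum contribute
\begin{equation}
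\label{large}
c_n\approx-\frac{Q_0}{2\pi E_F}(3\ln2-\ln2)(n-1)!
=-\frac{4\ln2}{\pi e}\,(n-1)!,\qquad n\gg1 .
\end{equation}
An additional factor $1/L$ in the integrand lowers the factorial by one step
and does not affect this asymptotic form. Equation (\ref{large}) is the full
asymptotics of $c_n$ if no other region of integration gives comparable or
faster growth. We have not proved this, and
Eqs.~(\ref{resD})--(\ref{ratio}) do not use it.

The terms (\ref{large}) all have the same sign. Passing the Cooper pole above
or below, instead of taking the principal value, changes $\ln\Delta_*$ by
$\pm2i\ln2\,\Delta/E_F$. This is why the coefficient $a$ in (\ref{resD}) must
be accompanied by a prescription. The smallest term of the series occurs at
$n\approx L$ and has the magnitude $(2\ln2/\pi)\sqrt{2\pi/L}\,\Delta/E_F$. For
large $L$ it is smaller than the correction (\ref{resD}). Under the assumption
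just stated, $\Delta_*$ may therefore be identified with the series
(\ref{series}) truncated at its smallest term.

\section{Conclusion}

We have calculated the correlation corrections of first order in $\Delta/E_F$
to the gap and to the critical temperature of the two-dimensional gas. They
are due to pair fluctuations with wavelength of the order of the pair size,
for which the effective interaction is of order unity however weak the bare
attraction is. Unlike the perturbative corrections, they move the two
quantities in opposite directions. The gap grows and the critical
temperature falls.

Each correction separately depends on how the perturbation series is summed.
Their effect on the ratio $\Delta/T_c$ does not. Equation (\ref{ratio}) is
thus a relation between the measurable quantities $\Delta$, $T_c$ and $E_F$
with no free parameters.

\begin{thebibliography}{99}
\bibitem{KS} M.~Yu.~Kuchiev and O.~P.~Sushkov, Phys. Rev. B {\bf53}, 443 (1996).
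\bibitem{Petrov} D.~S.~Petrov, M.~A.~Baranov, and G.~V.~Shlyapnikov,
Phys. Rev. A {\bf67}, 031601(R) (2003).
\bibitem{BBFM} S.~R.~Beane, G.~Bertaina, R.~C.~Farrell, and W.~R.~Marshall,
Phys. Rev. A {\bf107}, 043314 (2023).
\bibitem{GMB} L.~P.~Gorkov and T.~K.~Melik-Barkhudarov,
Sov. Phys. JETP {\bf13}, 1018 (1961).
\bibitem{BFS} S.~R.~Beane, R.~C.~Farrell, and C.~P.~Shotwell, arXiv:2610.20434.
\bibitem{Kos} \v S.~Kos, A.~J.~Millis, and A.~I.~Larkin,
Phys. Rev. B {\bf70}, 214531 (2004).
\bibitem{Miyake} K.~Miyake, Prog. Theor. Phys. {\bf69}, 1794 (1983).
\bibitem{LV} A.~Larkin and A.~Varlamov, {\it Theory of Fluctuations in
Superconductors} (Oxford University Press, 2005).
\bibitem{PRS} N.~Prokof'ev, O.~Ruebenacker, and B.~Svistunov,
Phys. Rev. Lett. {\bf87}, 270402 (2001).
\bibitem{Ran} M.~Randeria, J.-M.~Duan, and L.-Y.~Shieh,
Phys. Rev. Lett. {\bf62}, 981 (1989).
\bibitem{Shankar} R.~Shankar, Rev. Mod. Phys. {\bf66}, 129 (1994).
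\bibitem{SR} J.~W.~Serene and D.~Rainer, Phys. Rep. {\bf101}, 221 (1983).
\bibitem{CM} A.~V.~Chubukov and D.~L.~Maslov, Phys. Rev. B {\bf68}, 155113
(2003); {\bf76}, 165111 (2007).
\bibitem{ERZ} J.~R.~Engelbrecht, M.~Randeria, and L.~Zhang,
Phys. Rev. B {\bf45}, 10135 (1992).
\bibitem{MR} M.~Mari\~no and T.~Reis, {\it Resurgence for superconductors},
arXiv:1905.09569.
\end{thebibliography}

\begin{table}[h]
\caption{The functions $Y_T$ and $Y_0$, defined by Eqs.~(\ref{YT}) and
(\ref{Y0}), and the integrand of $I$. The last two values of $Y_T$ are taken
from Eq.~(\ref{tailT}). The last column was formed before rounding.}
\label{tab}
\begin{tabular}{c|ccc}
\hline\hline
$Q/\Delta$ & $Y_T$ & $Y_0$ & $Y_T-Y_0-4/(1+x^2)$\\
\hline
1/2 & 3.98 & 0.10 & $-0.04$\\
1 & 3.93 & 0.32 & $-0.10$\\
2 & 3.82 & 0.87 & $-0.09$\\
4 & 3.91 & 1.96 & 0.19\\
8 & 5.14 & 3.95 & 0.53\\
16 & 8.38 & 7.59 & 0.61\\
32 & 14.93 & 14.36 & 0.52\\
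64 & 27.64 & 27.21 & 0.42\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
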